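\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\mathfrak{o}}
\newcommand{\bd}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Weak-strong uniqueness and loss of uniqueness for the compressible Navier-Stokes system with density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a solution of the unforced two-dimensional compressible Navier-Stokes system which is Lipschitz and unique up to a finite time, becomes singular at that time, and then continues in two different ways. The density stays close to one, energy is conserved, and the viscosities are smooth functions of the density, uniformly close to constants. After the singular time, taken as origin, the velocity gradient is bounded by $C/t$. This is the borderline rate: we prove weak-strong uniqueness under any integrable nonincreasing bound, for all viscosity laws and with no regularity of the density. A similar criterion holds for Lions' weak solutions of the incompressible system with variable viscosity.
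\end{abstract}

\section{Introduction}

\subsection{The equations}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain. The density $\rho$ and the velocity $u$ of a barotropic viscous fluid obey
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0\\
\rho\dot u-\dv\mathbb S(\rho,\nabla u)+\nabla P(\rho)=0\\
u_{|\partial\Omega}=0,\qquad(\rho,u)_{|t=0}=(\rho_0,u_0),
\end{array}\right.
\end{equation}
where $\dot u=\partial_tu+u\cdot\nabla u$ and
$$\mathbb S(\rho,\nabla u)=\mu(\rho)(\nabla u+\nabla u^T)+\lambda(\rho)\dv u\,I .$$
The functions $P,\mu,\lambda$ are $C^1$ on $(0,\infty)$, with $\mu>0$ and $2\mu+d\lambda>0$. The isentropic law $P=\rho^\gamma$ is the main example. We abbreviate $L^p(0,T;L^q(\Omega))$ to $L^p_TL^q$.

By a \emph{weak solution} we mean a distributional solution of (\ref{CNS}), written in conservative form, such that
$$\rho,\ 1/\rho\in L^\infty_TL^\infty,\qquad u\in L^\infty_TL^2\cap L^2_TH^1_0,$$
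and, for almost every $t$,
\begin{equation}\label{energy}
\frac12\int\rho|u|^2(t)+\int_0^t\!\!\int\big(\mathbb S(\rho,\nabla u)-P(\rho)I\big):\nabla u\le\frac12\int\rho_0|u_0|^2 .
\end{equation}
For bounded densities, (\ref{energy}) is equivalent to the usual energy inequality.

Apart from the pressure, the system is invariant under $(\rho,u)\mapsto(\rho,\ell u)(\ell^2t,\ell x)$. The bound $\|\nabla u(t)\|_\infty\le C/t$ is left unchanged by this scaling.

\subsection{Weak and strong solutions}

Suppose first that the viscosities are constant. Strong solutions were constructed in critical spaces by Danchin \cite{D}, and with vacuum by Cho, Choe and Kim \cite{CCK}. Global solutions of finite energy are due to Lions \cite{L} and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}; Liu and Zhang \cite{LZ} recently reached $\gamma>9/8$ in dimension three. For distributional solutions of low regularity, non-uniqueness is the subject of \cite{Rest}.

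Between these two theories lie the solutions of Hoff \cite{H1} and Desjardins \cite{De}, whose density is merely bounded. They have no vacuum or concentration if the data have none, and one expects them to be unique. This was proved under conditions on the pressure or on the discontinuities in \cite{H2,DFP,DM}, conjectured for nonlinear pressures by Danchin and Mucha \cite{DM}, and obtained in the plane by Pescatore and Violini \cite{PV}.

Much less is known if the viscosities depend on $\rho$. A rough density then enters the principal part of the equation. The available well-posedness results require some structure of the density, such as H\"older regularity on each side of an interface; see Zodji \cite{Z}.

\subsection{Weak-strong uniqueness}

Germain \cite{G} gave the first scale-invariant weak-strong uniqueness criterion for constant viscosities. For $d\ge3$, a solution $(\bar\rho,\bar u)$ is unique among those with bounded density if
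\begin{equation}\label{germain}
\nabla\bar\rho\in L^\infty_TL^d,\qquad\nabla\bar u\in L^1_TL^\infty,\qquad\sqrt t\,\dot{\bar u}\in L^2_TL^d .
\end{equation}
Feireisl, Jin and Novotn\'y \cite{FJN} showed that regular solutions are unique among all solutions of finite energy. For inhomogeneous incompressible fluids, see \cite{G0} when the viscosity is constant, and Fischer and Hensel \cite{FH} for two fluids separated by a smooth interface with surface tension.

Two questions remain. How much of (\ref{germain}) is really needed? And can uniqueness actually be lost when a strong solution breaks down while its density stays bounded? We answer both for the system (\ref{CNS}).

\section{Results obtained}

Our main theorem is the following.

\begin{theo}\label{main}
Let $\Omega$ be the unit disc of $\mathbb R^2$. Fix a pressure law $P$, constants $\mu_0>0$ and $\lambda_0>-\mu_0$, and numbers $\delta\in(0,1)$, $p_0<\infty$. There exist $\mu,\lambda\in C^\infty(0,\infty)$ with
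$$|\mu-\mu_0|+|\lambda-\lambda_0|\le\delta,$$
radial data $(\rho_0,u_0)\in L^\infty\times W^{1,\infty}$, times $0<T_*<T$, and two radial weak solutions $(\rho^\pm,u^\pm)$ of (\ref{CNS}) on $[0,T]$ with these data, such that:
\begin{itemize}
\item they coincide on $[0,T_*]$, and on no longer interval;
\item $|\rho^\pm-1|\le\delta$, and (\ref{energy}) is an equality;
\item $u^\pm\in L^\infty_TW^{1,p_0}$ and $\dot u^\pm\in L^2_TH^1_0\cap L^\infty_TL^p$ for some $p>2$;
\item $\|\nabla u^\pm(t)\|_\infty\le C/|t-T_*|$, and $\nabla u^\pm(T_*)\notin L^\infty$.
\end{itemize}
\end{theo}

In the next two statements, $p=d$ if $d\ge3$, and $p$ is any number in $(2,\infty)$ if $d=2$.

\begin{theo}\label{ws}
Let $(\bar\rho,\bar u)$ be a weak solution of (\ref{CNS}) such that
\begin{equation}\label{hyp}
\|\nabla\bar u(t)\|_\infty+\|\dot{\bar u}(t)\|_p\le K(t)
\end{equation}
for a nonincreasing $K\in L^1(0,T)$. Then it is the only weak solution on $[0,T]$ with its data.
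\end{theo}

The method also applies to incompressible fluids. There $\dv u=0$, and $P(\rho)$ is replaced by an unknown $\Pi$. Weak solutions are defined as above, with solenoidal test fields. They exist globally for all solenoidal $u_0\in L^2$ and all $\rho_0$ bounded above and below, by Lions \cite[Vol.~1, Ch.~2]{L}.

\begin{theo}\label{inc}
Let $(\bar\rho,\bar u)$ be a weak solution of the incompressible system, with pressure $\bar\Pi$. Assume that $\bar u\in L^\infty_TL^p$ and, for some $\theta<1$,
$$\|\nabla\bar u(t)\|_\infty+\|\bar\Pi(t)\|_\infty+\|\dot{\bar u}(t)\|_p\le Ct^{-\theta}.$$
Then it is the only weak solution on $[0,T]$ with its data.
\end{theo}

Let us comment on these statements.
\begin{itemize}
\item By Theorem \ref{ws}, the solution of Theorem \ref{main} is the only weak solution up to $T_*$. Starting from $T_*$ shows that Theorem \ref{ws} fails for $K=C/t$.
\item To our knowledge, Theorem \ref{main} is the first example of non-uniqueness for (\ref{CNS}) with the regularity of Hoff and Desjardins. Thus uniqueness in that class is destroyed by a uniformly small perturbation of the viscosity law. The law is built for the purpose, and its derivative is large. We claim nothing about non-uniqueness for constant or power-law viscosities.
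\item Compared with (\ref{germain}), Theorem \ref{ws} drops the condition on $\nabla\bar\rho$ and allows any viscosity law, while remaining scale-invariant for $d\ge3$. On the other hand it excludes vacuum and asks for a monotone majorant.
\item Theorem \ref{inc} covers two fluids with an arbitrary ratio of viscosities and no surface tension. No assumption is made on the interface.
\end{itemize}

Here is the mechanism behind Theorem \ref{main}. The disc is filled with rings accumulating at the origin. According to its viscosities, each pair of rings either amplifies or damps the rate of expansion towards the centre. Expansion switches the pairs to the amplifying state one after the other, and this front reaches the origin at time $T_*$. A signal then travels outwards. Each pair reads a sign from the pair inside it, magnifies it, and passes it on. The signal comes from infinitely small scales, so the data do not determine its sign.

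That discontinuous coefficients can concentrate gradients is classical, see Meyers \cite{M}. Drawing non-uniqueness from an instability repeated at all scales is the idea of Jia and \v Sver\'ak \cite{JS}, Vishik \cite{V}, and Albritton, Bru\'e and Colombo \cite{ABC}. The proof of Theorem \ref{ws} compares the solutions along trajectories, as in \cite{H2}. It uses the maximal function estimates of Crippa and De Lellis \cite{CDL}, and a Lipschitz truncation in the spirit of Acerbi and Fusco \cite{AF}, applied here to the difference of the two flows.

\section{Proof of Theorem \ref{main}}

Rescaling time, we assume $2\mu_0+\lambda_0=1$. We also assume $p_0\ge8$.

\subsection{Radial flows}

For a radial field of scalar component $u(r)$, set in this section
$$x=\log r^2,\quad d=\dv u,\quad e=\frac{2u}r,\quad\nu=2\mu+\lambda,\quad b=(\mu_0+\lambda_0)-(\mu+\lambda),\quad y=be-\nu(d-e).$$
We describe the viscosities by $(b,\nu)$, so that $(\mu_0,\lambda_0)$ corresponds to $(0,1)$. The radial stress is
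$$\Sigma=\nu d-\mu e-P=(1-\mu_0)e-y-P .$$
The momentum equation is $\Sigma_x+\mu e_x=f$, where $f$ is the measure $\rho\dot u\,dr$. Hence
\begin{equation}\label{rad}
e_x=d-e=\frac{be-y}\nu,\qquad y_x=bd-y-P_x-f .
\end{equation}

Consider a ring whose squared radii have ratio $q<1$. If $b,\nu$ are constant on it and $P_x=f=0$, then $d$ is constant. The values $(e,y)$ at the inner edge determine those at the outer edge:
\begin{equation}\label{ring}
d=e+\frac{be-y}\nu,\qquad e^{\rm out}=qe+(1-q)d,\qquad y^{\rm out}=qy+(1-q)bd .
\end{equation}
This linear map has determinant $q$.

\subsection{A model for one level}

Fix $a>0$ small in terms of $\mu_0,\delta,p_0$, and then $q\le a^4$ small in terms of $a$. A \emph{level} consists of two adjacent rings of ratio $q$. The inner one is the \emph{clock}, with $(b,\nu)=(\beta,1)$. The outer one is the \emph{sensor}, with $b=a+\alpha$ and $\nu\in[1-2a,1]$. We shall have $|\alpha|,|\beta|\le a^3$. In the model, both rings obey (\ref{ring}) exactly. We write $(e,y)$ and $(\hat e,\hat y)$ for the values at the inner and outer edges of the level.

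Suppose that $\alpha=\beta=0$. The map $y/e\mapsto\hat y/\hat e$ sends $[0,a]$ into itself. Let $w$ be a fixed point for $\nu=1$, and $w^\circ$ one for $\nu=1-2a$. By (\ref{ring}),
$$a-w=\frac{aq}{1+a}+O(q^2),\qquad w^\circ=a+O(q).$$
For $\nu=1$, the eigenvalue associated with $(1,w)$ is $1-a^2+O(q)$.

Let $\eps>0$. The \emph{strain} of a fluid particle is a quantity with time derivative $d/\eps$. Denote by $\sigma$ and $s$ the strains of the clock and the sensor, and put
$$\tau=\frac1\eps\int_0^te,\qquad Q=\frac1\eps\int_0^t(y-we),\qquad\hat\tau=\frac1\eps\int_0^t\hat e,\qquad\hat Q=\frac1\eps\int_0^t(\hat y-w\hat e).$$
Think of $Q$ as the signal received by the level, and of $\hat Q$ as the signal it emits. When $\alpha=\beta=0$ and $\nu=1$, (\ref{ring}) gives, for any input,
\begin{equation}\label{static}
\dot s=k_0\dot\sigma+k_1\dot Q,\qquad\dot{\hat Q}=k_2\dot Q,
\end{equation}
where
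$$k_0=1+a+\frac{aqw}{1-w},\qquad k_1=\frac{aq}{1-w},\qquad k_2=\frac{q^2}{1-a^2}+O(q^3).$$
Here $k_2$ is the second eigenvalue of the level. Set $k_3=(1-q)(a-w)$. Then $k_1k_3=a^2k_2+O(q^3)$, so
\begin{equation}\label{signs}
0<k_1k_3<k_2<1 .
\end{equation}

Now let $\alpha=\alpha(s)$ and $\beta=\beta(\sigma)$ be smooth with compact support. If $\nu=1$ and $y=we$, then $\dot\sigma=(1-w+\beta)\dot\tau$ and
\begin{equation}\label{ode}
\frac{ds}{d\sigma}=1+\big(a+\alpha(s)-\beta(\sigma)\big)g(\sigma),\qquad g=1-q+\frac q{1-w+\beta}.
\end{equation}
The right side is close to $1$, and equals $k_0$ off the supports. So the solution equal to $k_0\sigma+\varphi$ near $-\infty$ equals $k_0\sigma+\Gamma(\varphi)$ near $+\infty$. The map $\Gamma$ is increasing and $\Gamma(\varphi)-\varphi$ is bounded.

\begin{lem}\label{amp}
One can choose $\alpha,\beta\in C_c^\infty(\mathbb R)$, bounded by $a^3$, so that $k_1k_3\Gamma'(0)>1$.
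\end{lem}

\textsc{Proof:} We have $\log\Gamma'(0)=\int\alpha'(s(\sigma))g(\sigma)\,d\sigma$. Take any admissible $\beta\not\equiv0$, and $\alpha=\theta\alpha_1$. The derivative of this integral at $\theta=0$ is
$$\int\frac{\alpha_1'(s)}{1/g+a-\beta}\,ds,$$
computed along the solution with $\alpha=0$. The denominator is not constant, because $1/g$ is a function of $\beta$ with derivative $O(q)$. Hence $\Gamma'(0)>1$ for a suitable $\alpha_1$ and small $\theta>0$.

Beyond the supports, this solution is again a line of slope $k_0$. Place a translated copy of $(\beta,\alpha)$ far along that line, and repeat. With $k$ copies, $\Gamma'(0)$ is raised to the power $k$. $\blacksquare$

\medskip

We fix these $\alpha,\beta$, and call their translates the \emph{bumps}. We also fix a smooth monotone function $\nu_{\rm on}(s)$, equal to $1-2a$ for $s\le1-a^2/2$ and to $1$ for $s\ge1-a^2/4$. A model level starts from $\sigma=s=0$ and goes through three stages.

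\emph{Activation.} The input is $y=w^\circ e$, the bumps are absent and $\nu=\nu_{\rm on}(s)$. This lasts until $\hat\tau=1$, by which time $\nu=1$.

\emph{Waiting.} The input is arbitrary and the bumps have not been reached. By (\ref{static}), there are constants $c_1,c_2$, determined by the first stage, such that
\begin{equation}\label{wait}
s=k_0\sigma+k_1Q+c_1,\qquad\hat Q=k_2Q+c_2 .
\end{equation}

\emph{Reading.} The input is $y=we$, so $Q$ is constant. The strains cross the bumps $\beta(\tilde\sigma)$ and $\alpha(\tilde s)$, where
$$\tilde\sigma=\sigma-S_1,\qquad\tilde s=s-k_0S_1-k_1Q_*-c_1,$$
and $S_1,Q_*$ are still to be chosen. During this stage $\tilde s-k_0\tilde\sigma$ passes from $\varphi=k_1(Q-Q_*)$ to $\Gamma(\varphi)$. By (\ref{ring}), $\dot{\hat Q}-k_3(\dot s-k_0\dot\sigma)$ is a fixed linear combination of $\beta\dot\sigma/(1-w+\beta)$, $\beta\dot\sigma$ and $\alpha\dot s$. The integrals of these three terms do not depend on $Q$, $Q_*$ or $S_1$. So at the end
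$$\hat Q=\Phi(Q):=k_2Q+k_3\big(\Gamma(\varphi)-\varphi\big)+c_3,$$
with $c_3$ independent of $Q,Q_*,S_1$.

Choose $Q_*=(k_3\Gamma(0)+c_3)/(1-k_2)$. Then $\Phi(Q_*)=Q_*$. By (\ref{signs}) and Lemma \ref{amp}, $\Phi$ is increasing and $\Phi'(Q_*)>1$. Moreover $\Phi(Q)-k_2Q$ is bounded. Therefore, for a small $\iota>0$,
\begin{equation}\label{trap}
\Phi(I^\pm)\subset\operatorname{int}I^\pm,\qquad I^\pm=Q_*\pm[\iota,1/\iota].
\end{equation}
These two intervals will produce the two solutions.

\subsection{The viscosity law and the approximate solutions}

The remaining parameters are chosen in the order
$$S_1,\quad S_2,\quad S_3=C(a)S_2,\quad\eps,\quad n_0,\quad T,\quad n_1>n_0 .$$
Of these, $\eps$ and $T$ are small and the others are large.

As functions of the strain, the clocks have $(b,\nu)=(\beta(\tilde\sigma),1)$. The sensors have $b=a+\alpha(\tilde s)$. Their coefficient $\nu$ equals $\nu_{\rm on}(s)$ for $s\le(1+a^2/4)S_2$, then decreases smoothly, and equals $1-2a$ for $s\ge(1+a^2/2)S_2$.

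The density is $e^{-\eps\sigma}$ in the clocks and $e^{-\eps(10S_3+s)}$ in the sensors. This agrees with the continuity equation. All strains will stay in $[-3S_3,3S_3]$, so the two ranges of densities are disjoint and within $\delta$ of $1$. Hence the two laws are restrictions of a single smooth law $(\mu(\rho),\lambda(\rho))$, which is within $\delta$ of $(\mu_0,\lambda_0)$.

Label the particles by their initial value $\xi$ of $r^2$. For $n\ge0$, level $n$ consists of the clock $q^{2n+2}<\xi<q^{2n+1}$ and the sensor $q^{2n+1}<\xi<q^{2n}$. The initial strain is $1$ in the sensors with $n<n_1$, and $0$ elsewhere. This defines $\rho_0$, which takes three values. A subscript $n$ on $e,y,\tau,Q$ refers to the circle $\xi=q^{2n}$. Thus level $n$ receives $Q_{n+1}$ and emits $Q_n$.

For large $N$, keep the levels $n<N$ and replace the others by a single \emph{core} $\xi<q^{2N}$. It has strain $\tau_N$, density $e^{-\eps\tau_N}$, and
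$$\nu=1,\qquad b=w+\psi^\pm(\tau_N).$$
Here $\psi^\pm$ is smooth and bounded by $a^3$, equals $w^\circ-w$ on $(-\infty,2]$, vanishes on $[S_1/2,\infty)$, and satisfies $\int_0^\infty\psi^\pm\in I^\pm$. This is possible for large $S_1$. The sign $\pm$ enters only through the core, which disappears as $N\to\infty$.

Cut each ring into $N$ cells of equal width in $\log\xi$. Let $r_i(t)$ be the radii of the circles between cells, including the edge of the core. Let $m_i$ be the mass of the cell just outside circle $i$. Let $u$ be the continuous radial field with $u(r_i)=\dot r_i$, $u(1)=0$, and constant divergence in each cell and in the core. We solve the ordinary differential equations
$$m_i\ddot r_i=2\pi r_i\big(\Sigma(r_i+)-\Sigma(r_i-)\big).$$
The density remains uniform in each cell and solves the continuity equation. Moreover
\begin{equation}\label{approx}
\mm\,\dot u=\dv\mathbb S-\nabla P,
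\end{equation}
where the measure $\mm$, carried by the flow, spreads the mass $m_i$ on circle $i$. So (\ref{rad}) holds with $f=\dot u\,d\mm/(2\pi r)$.

The initial velocity is defined as follows. For $\xi<q$, solve (\ref{rad}) with $f=0$, adjusting the expansion rate of the core so that $e_1=1$. For $q<\xi<1$, take $d$ affine in the index of the cell, with $\Sigma$ continuous at $\xi=q$ and $u(1)=0$. The jumps of $\Sigma$ in this ring are $O(1/N)$. Hence the $\ddot r_i(0)$ are bounded independently of $N$ and $n_1$.

\subsection{Estimates}

Here $s$ denotes the strain in a ring of either type. We work on the largest interval $[0,T^N]\subset[0,T]$ on which the solution exists and every particle satisfies
\begin{equation}\label{boot}
\eps|s|\le1,\qquad\int_0^t|e|\,dt'\le\eps S_3 .
\end{equation}
We write $\bd$ for any quantity bounded in terms of $\eps$ and the earlier parameters. We write $\sm$ for any quantity which can be made arbitrarily small by the successive choices of $\eps,n_0,T$. Both are uniform in $n_1$, $N$, the time and the level. The constants in $O(a^k)$ are absolute.

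Let $\omega$ equal $b$ in the core and solve, outside it,
\begin{equation}\label{ric}
\omega_x=z(b-\omega),\qquad z=1+\frac{b-\omega}\nu .
\end{equation}
This is the equation of $y/e$ when $P_x=f=0$. Its solution stays between the extreme values of $b$, so $|z-1|\le4a$. In this range, differences of solutions decay at least like $e^{-x/2}$.

\begin{lem}\label{est}
We have
\begin{equation}\label{slave}
y=\omega e+\bd,\qquad d=ze+\bd .
\end{equation}
For some $p>2$, the norms of $\nabla u$ in $L^\infty_tL^{p_0}$ and of $\dot u$ in $L^2_tH^1_0\cap L^\infty_tL^p(\mm)$ are $\bd$.
\end{lem}

\textsc{Proof:} By (\ref{rad}) and (\ref{ric}), $\eta=y-\omega e$ vanishes in the core and satisfies
$$\eta_x=-z\eta-P_x-f,\qquad d=ze-\eta/\nu .$$
Put $\Lambda=\|\dot u\|_{L^2(\mm)}$. An interval of length one in $x$ has $\mm$-measure at most $Cr^2$, so its $|f|$-measure is at most $C\Lambda$. Therefore
\begin{equation}\label{eta}
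|\eta|\le C(\osc P+\Lambda).
\end{equation}
Integrating $e_x=(z-1)e-\eta/\nu$ from the boundary, where $e=0$, we find $|\nabla u|\le C(1+\Lambda)e^{5a|x|}$. As $5ap_0<1$, this gives $\|\nabla u\|_{p_0}\le C(1+\Lambda)$.

Test (\ref{approx}) with a radial field $\phi\in H^1_0$ that is constant along trajectories, and differentiate in time. The material derivatives of the viscosities are at most $C|\nabla u|/\eps$, so
$$\Big|\int\ddot u\cdot\phi\,d\mm+\int\mathbb S(\rho,\nabla\dot u):\nabla\phi\Big|\le\bd\int(1+|\nabla u|^2)|\nabla\phi| .$$
Taking $\phi=\dot u$ at the time considered yields $(\Lambda^2)'+c\|\nabla\dot u\|_2^2\le\bd(1+\Lambda)^4$. For small $T$, this proves everything except the $L^p$ bound.

For that bound take $\phi=|\dot u|^{p-2}\dot u$. The viscous integrand is
$$|\dot u|^{p-2}\big(\nu(p-1)\dot u_r^2+p\lambda\dot u_r\dot u/r+\nu\dot u^2/r^2\big).$$
Since $|\lambda|<\nu$ uniformly, it controls $|\dot u|^{p-2}|\nabla\dot u|^2$ for $p$ close to $2$. What remains on the right is $\bd\int(1+|\nabla u|^4)|\dot u|^{p-2}$, which is integrable in time. $\blacksquare$

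\begin{lem}\label{rings}
For two particles of the same ring,
\begin{equation}\label{osc}
|s(t,\xi)-s(t,\xi')|\le\bd\,T\big(|\log(\xi/\xi')|+1/N\big)^{1/2}.
\end{equation}
Each ring obeys (\ref{ring}) up to errors $\sm|e|+\bd$. The values of $\omega$ at its edges obey the corresponding relation for $y/e$, up to $\sm$.
\end{lem}

\textsc{Proof:} Integrate $(\nu d-\mu e-P)_x+\mu e_x=f$ over the interval $J$ between the two particles. With (\ref{slave}), this gives
$$\osc_Jd\le C(|e|+\bd)\osc_Js+C|f|(J).$$
Also $|f|(J)\le C\Lambda(|J|+1/N)^{1/2}$. Since $\eps\dot s=d$, Gronwall's lemma and (\ref{boot}) give (\ref{osc}). So the viscosities are constant in each ring up to $\sm$. By (\ref{boot}), the width of a ring in $x$ is $\log(1/q)+\sm$. The other assertions follow from (\ref{ric}), (\ref{slave}) and continuous dependence for ordinary differential equations. $\blacksquare$

\medskip

Let $\sigma_n,s_n$ be the strains at the inner edges of the two rings of level $n$, and $\nu_n=\nu(s_n)$. By Lemma \ref{rings}, $\omega=b+O(a^3)$ at the outer edge of each ring. Consequently
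\begin{equation}\label{gain}
\begin{gathered}
e_{n+1}=\vartheta_ne_n+\bd,\qquad\vartheta_n=\frac1{(1-a)(1+a/\nu_n)}+O(a^3),\\
\eps\dot s_n=(1+O(a^3))e_n+\bd,\qquad\eps\dot\sigma_n=(1-a+O(a^3))e_{n+1}+\bd,
\end{gathered}
\end{equation}
where $\vartheta_n=\exp\int(1-z)\,dx$, the integral being taken over level $n$.

Call the level \emph{amplifying} if $\nu_n=1$; then $\vartheta_n=1+a^2+O(a^3)$. Call it \emph{damping} if $\nu_n=1-2a$; then $\vartheta_n=1-a^2+O(a^3)$. Put $\kappa=1+a^2/2$.

At $t=0$ we have $f=0$ for $\xi<q$ and $\osc P=\sm$. By the proof of (\ref{eta}), the errors $\bd$ in (\ref{gain}) are then $\sm$ for $n\ge1$. Hence $e_{n_0}(0)\ge\kappa^{n_0-1}$. We choose $n_0$ so that this number is much larger than $a^{-3}$ times the errors $\bd$ above. By Lemma \ref{est}, we can then choose $T$ so small that $e_{n_0}(t)/e_{n_0}(0)\in[1/2,2]$, and that $\eps^{-1}\int_0^t(|e|+|d|)=\sm$ in the levels $n\le n_0$. These levels remain amplifying.

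\subsection{The two fronts}

We say that \emph{the front is at $n$}, where $n_0<n\le N$, if the levels $j<n$ are amplifying and the levels $j>n$ are damping. In that case (\ref{gain}) gives
\begin{equation}\label{front}
\begin{aligned}
&e_{j+1}=(1+a^2+O(a^3))e_j\ge\kappa e_j\ge\kappa^j/2&&(n_0\le j<n),\\
&e_j=\theta_je_n+\bd,\qquad0<\theta_j\le C\kappa^{n-j}&&(n\le j\le N).
\end{aligned}
\end{equation}

\begin{lem}\label{fronts}
We have $T^N=T$, and all strains stay in $[-3S_3,3S_3]$. The front moves from $n_1$ to $N$ before the first time $t_*$ at which $\tau_N=1$, and afterwards it moves outwards. Moreover $t_*\le C(a)\eps\kappa^{-n_1}$, the strains and the $\tau_j$ at time $t_*$ are bounded by a constant $S_0=S_0(a)$, and
\begin{equation}\label{rate}
\|\nabla u(t)\|_\infty\le C/|t-t_*|
\end{equation}
with $C$ independent of $N$.
\end{lem}

\textsc{Proof:} We argue by continuity in time. As long as there is a front, (\ref{front}) shows that the negative parts of the $e_j$ are $\bd$. Their contribution to the strains is therefore $\sm$.

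\emph{The inward front.} For $n_1\le n\le N$, let $t_n$ be the first time at which $\tau_n=1$, and put $t_{n_1-1}=0$. By (\ref{gain}), $s_j=(1+O(a^3))\tau_j+\sm$ for $j\ge n_1$. So level $j$ is amplifying at time $t_j$. Before that time it is damping, except while $\tau_j$ crosses an interval of length $O(a^2)$. Hence $\tau_{j+1}\le1-3a^2/4$ as long as $\tau_j\le1$, and level $j+1$ is still damping. It follows that the front is at $n$ on $[t_{n-1},t_n]$.

On this interval $\int e_n\le2\eps$, and (\ref{front}) gives
\begin{equation}\label{peak}
|e_j|\le C\kappa^{-|j-n|}e_n+\bd\qquad(j\ge n_0).
\end{equation}
Summing over $n$ gives the bound $S_0$. As $e_n\ge\kappa^{n-1}/2$, it also gives the bound on $t_*=t_N$. We take $S_1$ and $a^3S_2$ much larger than $S_0$.

\emph{The outward front.} Let $t_n'$ be the first time at which $\tau_n=S_2$. By (\ref{front}), an outer $\tau_j$ cannot reach $S_2$ before an inner one. Up to $t_n'$, the levels $j\le n$ are amplifying, because $s_j\le(1+O(a^3))S_2$. At time $t_n'$, if $n+1<N$, we have $s_{n+1}=(1+a^2+O(a^3))S_2$. So level $n+1$ is damping. It remains so, since its strain can later decrease only by $\sm$.

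Thus the front is at $N$ on $[t_*,t'_{N-1}]$, and at $n<N$ on $[t'_n,t'_{n-1}]$. On each of these intervals $\int e_n\le2\eps S_2$. Summing (\ref{peak}), we get $\int_0^t|e|\le\eps S_3/2$ for every particle, if $C(a)$ is large in the definition of $S_3$. By (\ref{slave}), the strains are bounded by $3S_3$. This improves (\ref{boot}), so $T^N=T$.

\emph{The rate.} Suppose that the front is at $n$ at time $t$, and let $J$ be the interval between $t$ and $t_*$. During $J$, the strain and the relative displacement in level $i\ge n_0$ vary by at most $C\kappa^{i-n}$. For $i\le n$ this follows from (\ref{front}), and for $i>n$ from (\ref{boot}). Written in the variable $\log\xi$, equation (\ref{ric}) has coefficients which are Lipschitz functions of these quantities. It contracts at least by a factor $2$ across each level. So for $n_0\le j<n$, the variation of $\vartheta_j$ on $J$ is at most
$$C\sum_{i\ge j}2^{j-i}\kappa^{i-n}\le C\kappa^{j-n}.$$
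The relative errors $\bd/e_j$ in (\ref{gain}) are at most $C\kappa^{-j}$. Both bounds are summable over $j<n$. Hence the values of $e_n$ on $J$ are comparable, and $|J|e_n(t)\le C\eps S_3$. With (\ref{peak}) and (\ref{slave}), this is (\ref{rate}). $\blacksquare$

\subsection{Propagation of the sign}

Choose $L$ such that $\alpha$ and $\beta$ are supported in $(-L,L)$. Then choose $L'>L+1$ such that, in the model with $Q\in I^+\cup I^-$, one has $L+1<\tilde s<2L'$ when $\tilde\sigma=L'$. These numbers do not depend on $S_1$.

Let $T_N$ be the first time at which $\tau_N=S_1/2$. For $n_1\le n<N$, let $T_n$ be the first time at which $\tilde\sigma_n=L'$. By (\ref{front}), for large $n_1$,
\begin{equation}\label{times}
t_*<T_n\le t_*+C\eps S_1\kappa^{-n}<T .
\end{equation}

\begin{lem}\label{sign}
There is $c>0$, independent of $n$ and $N$, such that the approximate solution built with $\psi^\pm$ satisfies, for $n_1\le n<N$,
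\begin{equation}\label{sep}
Q_n(T_n)\in I^\pm,\qquad\pm\big(\tilde s_n(T_n)-k_0L'-\Gamma(0)\big)\ge c .
\end{equation}
\end{lem}

\textsc{Proof:} We show by downward induction that at time $T_n$:
\begin{itemize}
\item $Q_n\in I^\pm$;
\item the levels $j\ge n$ are past their bumps, and $b=w$ in the core;
\item level $n-1$ has not reached its bumps.
\end{itemize}
For $n=N$ we have $Q_N(T_N)=\int_0^\infty\psi^\pm$. The strains of level $N-1$ are then at most $2S_1/3$, so the claim holds for large $S_1$.

Assume the claim for $n+1$. We check that level $n$ goes through the three stages of the model.

On $[0,t_n]$, the levels $j>n$ are damping with $\alpha=\beta=0$, and $b=w^\circ$ in the core. Lemma \ref{rings} and the contraction in (\ref{ric}) give $\omega_{n+1}=w^\circ+\sm$. So level $n$ follows the activation stage up to $\sm$.

On $[t_n,T_{n+1}]$ it has $\nu=1$ and $\alpha=\beta=0$. So (\ref{wait}) holds at $T_{n+1}$ up to $\sm$.

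Let $k$ be a large integer, and take $S_2\ge2^{k+3}S_1$. On $[T_{n+1},T_n]$ we have $\tau_{n+1}\le2S_1$. Those of the levels $n+1,\dots,n+k$ which exist are therefore still amplifying. Their strains increase, so they remain past their bumps. The contraction gives
$$|\omega_{n+1}-w|\le2^{-k}+\sm .$$
Use $\tau_{n+1}$ as the time variable. By Lemma \ref{rings}, the quantities $Q_{n+1},\sigma_n,s_n,Q_n$ solve the equations of the reading stage with errors $C2^{-k}+\sm$, on an interval of length at most $2S_1$. Hence, with $Q=Q_{n+1}(T_{n+1})\in I^\pm$,
$$|Q_n(T_n)-\Phi(Q)|+\big|\tilde s_n(T_n)-k_0L'-\Gamma(k_1(Q-Q_*))\big|\le C(S_1)2^{-k}+\sm .$$
We choose $k$ large after $S_1$. Then (\ref{trap}) and the strict monotonicity of $\Gamma$ give (\ref{sep}), and level $n$ is past its bumps.

Finally, (\ref{gain}) and (\ref{front}) give $\sigma_{n-1}\le\sigma_n/\kappa+CS_0$ and $s_{n-1}\le s_n/\kappa+CS_0$. At time $T_n$, both $\sigma_n-S_1$ and $s_n-k_0S_1$ are bounded independently of $S_1$. For large $S_1$ we get $\tilde\sigma_{n-1},\tilde s_{n-1}<-L-1$, which closes the induction. $\blacksquare$

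\bigskip

\textsc{Proof of Theorem \ref{main}:} Let $N\to\infty$ along one subsequence for both signs. The two approximations coincide on $[0,t_*]$, since $\psi^+=\psi^-$ on $(-\infty,2]$. We may assume $t_*\to T_*<T$. Also $T_*>0$, because $t_*\ge t_{n_1}$ and $e_{n_1}$ is bounded independently of $N$.

By Lemma \ref{est}, the velocities and the trajectories converge uniformly, and $\nabla u$ converges weakly. By (\ref{osc}), the strains converge uniformly in $(t,\xi)$ on each ring. So the densities converge almost everywhere, and the viscosities converge to $\mu(\rho^\pm),\lambda(\rho^\pm)$. The measures $\mm$ converge weakly to $\rho^\pm$. We can therefore pass to the limit in the continuity equation and in (\ref{approx}), written as
$$\partial_t(\mm u)+\dv(\mm u\otimes u)=\dv\mathbb S-\nabla P .$$

We obtain two solutions of (\ref{CNS}) which agree on $[0,T_*]$. They inherit the bounds of Lemma \ref{est} and (\ref{rate}); in particular $u_0$ is Lipschitz. These bounds allow us to test with $u^\pm$, which gives the energy equality. Since $e_n(T_*)\ge\kappa^{n-1}/2$ for $n\ge n_0$, the gradient at time $T_*$ is unbounded.

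For fixed $n\ge n_1$, the derivative $\dot\sigma_n$ is bounded below on $[t_*,T_n]$, uniformly in $N$. So $T_n$ converges to the first time at which $\tilde\sigma_n=L'$ for the limit solution. The second part of (\ref{sep}) holds at that time, with opposite signs for the two solutions. By (\ref{times}) they differ on $[0,T_*+C\kappa^{-n}]$, for every $n$. $\blacksquare$

\section{Proof of Theorem \ref{ws}}

Let $(\rho,u)$ be a weak solution with the same data as $(\bar\rho,\bar u)$. We may assume $K\ge1$. We prove that the two agree on $[0,t_0]$ when $\int_0^{t_0}K$ is small, in terms of $\Omega$, the constitutive laws and the bounds on the densities. This is enough. Indeed $\bar u$ satisfies the energy equality, so (\ref{energy}) also holds for $u$ starting from $t_0$, and the argument can be repeated.

\subsection{The two flows}

Extend the velocities by zero. Let $M$ be the Hardy--Littlewood maximal operator, multiplied by $1_\Omega$. For $\phi\in H^1_0(\Omega)$,
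\begin{equation}\label{haj}
|\phi(x)-\phi(x')|\le C|x-x'|\big(M\nabla\phi(x)+M\nabla\phi(x')\big)
\end{equation}
whenever each of $x,x'$ is a Lebesgue point of $\phi$ or lies outside $\Omega$; see \cite{Ha}.

By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a measure on the integral curves of $u$ whose marginal at time $t$ is $\rho(t)\,dx$. Along almost every curve, $M\nabla u$ is integrable in time. By (\ref{haj}), two such curves which meet are equal. We thus get a flow $X(t,a)$ which is bijective up to null sets and carries $\rho_0$ to $\rho(t)$. Composition with $X$ or its inverse is bounded on $L^2$. The commutator lemma of DiPerna and Lions \cite{DL} gives
$$\log\rho(t,X)=\log\rho_0-\int_0^t\dv u(s,X)\,ds .$$
The flow $\bar X$ of $\bar u$ is bi-Lipschitz with constant $2$. Both flows are the identity outside $\Omega$. Set
$$Z=X-\bar X,\qquad H=\nabla u\circ X-\nabla\bar u\circ\bar X,\qquad\mathcal N^2=\int_0^{t_0}\|H\|_2^2+\sup_{t\le t_0}\frac1t\int_0^t\|\partial_tZ\|_2^2 .$$
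The number $\mathcal N$ is finite, and we want to show that it vanishes. Note that
\begin{equation}\label{easy}
\|Z(t)\|_2\le t\mathcal N,\qquad\|(\rho\circ X-\bar\rho\circ\bar X)(t)\|_2\le C\sqrt t\,\mathcal N .
\end{equation}

We use the following construction twice. At a given time, let $\tilde Z$ be $\frac14$-Lipschitz on $\mathbb R^d$ and equal to $Z$ on a set $G\supset\Omega^c$. Then $\tilde X=\bar X+\tilde Z$ is a bi-Lipschitz map of $\Omega$ onto itself. Put
\begin{equation}\label{v}
\Psi=\tilde X\circ\bar X^{-1},\qquad v=\bar u\circ\Psi^{-1},\qquad W=u-v\in H^1_0 .
\end{equation}
Then $|\nabla v|\le CK$, and almost everywhere
\begin{equation}\label{W}
\partial_tZ=W\circ X\ \mbox{ on }G,\qquad|\nabla W\circ X-H|\le CK\big(|\nabla\tilde Z|+1_{G^c}\big).
\end{equation}

\begin{lem}\label{lusin}
Let $c>0$ be a small constant. For each $h>0$ there is a function $g(t,a)\ge0$, nondecreasing in $t$ and zero for $a\notin\Omega$, such that
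\begin{equation}\label{pair}
|Z(t,a)-Z(t,a')|\le\big(g(t,a)+g(t,a')\big)|a-a'|\quad\mbox{on }G_t=\{g(t)<c\},
\end{equation}
and $\|g(t)\|_2^2\le C\big(t\mathcal N^2+\min(t,h)\|F\|^2_{L^2_TL^2}\big)$, where $F=M\nabla u\circ X+M\nabla\bar u\circ\bar X$.
\end{lem}

\textsc{Proof:} Put
$$F_h(t)=\int_{(t-h)_+}^tF,\qquad E_t=\Big\{\min(t,h)\int_0^tF^2\ge c^2\Big\}.$$
Then $F_h(t)<c$ outside $E_t$, and $|E_t|+\|F_h(t)\|_2^2\le C\min(t,h)\|F\|^2_{L^2_TL^2}$. The sublinear operators $\mathcal M_t\phi=M(\phi\circ X^{-1})\circ X$ are uniformly bounded on $L^2$. For a large constant $C_1$, define $g$ by Picard iteration as the solution of
$$g(t)=c1_{E_t}+C_1\int_0^t\mathcal M_s\big[|H|+K(g+F_h)\big]ds .$$
The bound on $g$ follows from Gronwall's lemma.

Suppose that (\ref{pair}) holds up to time $jh$, and let $s\le(j+1)h$. Apply (\ref{haj}) to $u$ and $\bar u$ on $[(s-h)_+,s]$. This shows that (\ref{pair}) holds on $G_s$ with $C(g+F_h)$ in place of $g$, where $C$ does not depend on $c$ or $C_1$. For small $c$, the restriction of $Z(s)$ to $G_s$ therefore has a $\frac14$-Lipschitz extension $\tilde Z$, and $|\nabla\tilde Z|\le C(g+F_h)$ almost everywhere on $G_s$. Since $g\ge c$ elsewhere, (\ref{W}) gives
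$$|\nabla W|\circ X\le|H|+Cc^{-1}K(g+F_h).$$
As $v$ is continuous, $W$ has the same Lebesgue points as $u$. So (\ref{haj}) bounds $|\partial_tZ(s,a)-\partial_tZ(s,a')|/|a-a'|$, for $a,a'\in G_s$, by the sum of the values at $a$ and $a'$ of the integrand defining $g$, if $C_1$ is large. Integrating in $s$ gives (\ref{pair}) up to time $(j+1)h$. $\blacksquare$

\subsection{The relative energy}

Let $B_t$ be the set of labels $a$ such that $g(t,a)\ge c$, or $|Z(t,a)-Z(s,a)|>\sqrt t-\sqrt s$ for some $s<t$. If $s\le t$, $a\notin B_t$ and $a'\notin B_s$, then, passing through $(s,a)$,
$$|Z(t,a)-Z(s,a')|\le\sqrt t-\sqrt s+2c|a-a'| .$$
Extend each component with the same modulus, by McShane's formula. We obtain $\tilde Z$, equal to $Z$ off $B_t$, with
$$|\nabla\tilde Z|\le\tfrac14,\qquad|\tilde Z|\le C\sqrt t,\qquad|\partial_t\tilde Z|\le C/\sqrt t .$$
Almost everywhere off $B_t$, we have $|\nabla\tilde Z|\le Cg$ and $\partial_t\tilde Z=\partial_tZ$. From now on $\Psi,v,W$ are given by (\ref{v}) with this $\tilde Z$. All the errors will be expressed through
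$$R=\big(|\nabla\tilde Z|+1_{B_t}\big)\circ\tilde X^{-1}+|\rho-\bar\rho\circ\Psi^{-1}| .$$

\begin{lem}\label{small}
There are numbers $\Theta_h$, with $\limsup_{h\to0}\Theta_h\le C\mathcal N\int_0^{t_0}K$, which bound each of
$$\Big(\int_0^{t_0}K^2\|R\|_2^2\Big)^{\frac12},\quad\int_0^{t_0}\frac{K\|R\|_2}{\sqrt t},\quad\sup_t\Big(\frac1t\int_0^tsK^2\|R\|_2^2\Big)^{\frac12},\quad\sup_tK\|Z\|_2 .$$
\end{lem}

\textsc{Proof:} If $a\in B_t$ and $g(t,a)<c$, the maximal function in time of $1_{[0,t]}\partial_tZ(\cdot,a)$ exceeds $1/(2\sqrt t)$ at $t$. The maximal theorem, Lemma \ref{lusin} and (\ref{easy}) thus give
$$\int_0^t\|R\|_2^2\le Ct^2n(t)^2,\qquad n(t)=\mathcal N+\min(1,h/t)^{1/2}\|F\|_{L^2_TL^2}.$$
Split $(0,t_0)$ at the points $t_j=2^{-j}t_0$, and use that $K$ is nonincreasing. Each of the four quantities is at most $\Theta_h=C\sum_jt_jK(t_{j+1})n(t_j)$. Since $\sum_jt_jK(t_{j+1})\le4\int_0^{t_0}K$, dominated convergence concludes. $\blacksquare$

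\begin{lem}\label{rel}
We have $\sup_t\|W\|_2^2+\int_0^{t_0}\|\nabla W\|_2^2\le C\Theta_h^2$.
\end{lem}

\textsc{Proof:} Write $\mathbb T=\mathbb S(\rho,\nabla u)-P(\rho)I$, and define $\bar{\mathbb T}$ likewise. Differentiating $v\circ\tilde X=\bar u\circ\bar X$ in time gives
\begin{equation}\label{Dv}
\partial_tv+u\cdot\nabla v=\dot{\bar u}\circ\Psi^{-1}+\big(W-\partial_t\tilde Z\circ\tilde X^{-1}\big)\cdot\nabla v .
\end{equation}
By (\ref{W}), the last term vanishes outside $\tilde X(B_t)$. It is bounded by $CK(|W|+R/\sqrt t)$.

Away from $t=0$, the field $v$ is Lipschitz in space and $\partial_tv\in L^\infty_tL^2$. So we may test the momentum equation of $u$ with $v$, and its continuity equation with $|v|^2/2$. As $t\to0$, we have $\bar u(t)\to u_0$ in $L^2$ by (\ref{energy}), and hence $v(t)\to u_0$ in $L^2$. Combining with (\ref{energy}) for $u$, we get
\begin{equation}\label{re}
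\frac12\int\rho|W|^2(t)\le-\int_0^t\!\!\int\Big(\mathbb T:\nabla W+\rho W\cdot(\partial_tv+u\cdot\nabla v)\Big).
\end{equation}

Next, test $\bar\rho\dot{\bar u}=\dv\bar{\mathbb T}$ with $W\circ\Psi$ at a fixed time, and change variables. Since $|\nabla\Psi-I|\circ\Psi^{-1}\le CR$, H\"older's and Sobolev's inequalities give
$$\Big|\int\big(\bar{\mathbb T}\circ\Psi^{-1}:\nabla W+\rho W\cdot\dot{\bar u}\circ\Psi^{-1}\big)\Big|\le C\big(\|\bar{\mathbb T}\|_\infty+\|\dot{\bar u}\|_p\big)\|R\|_2\|\nabla W\|_2 .$$
Moreover $|\mathbb T-\bar{\mathbb T}\circ\Psi^{-1}-\mathbb S(\rho,\nabla W)|\le CKR$. Insert these bounds and (\ref{Dv}) in (\ref{re}), and use Korn's and Young's inequalities:
\begin{equation}\label{gr}
\|W(t)\|_2^2+\int_0^t\|\nabla W\|_2^2\le C\int_0^t\Big(K^2\|R\|_2^2+K\|W\|_2^2+\frac{K\|R\|_2}{\sqrt s}\|W\|_2\Big)ds .
\end{equation}
The result follows from Lemma \ref{small} and Gronwall's lemma. $\blacksquare$

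\bigskip

\textsc{Proof of Theorem \ref{ws}:} By (\ref{W}), $\|H\|_2\le C\|\nabla W\|_2+CK\|R\|_2$. Also $\partial_tZ=W\circ X+v\circ X-v\circ\tilde X$, so
$$\|\partial_tZ\|_2\le C\|W\|_2+CK\|Z-\tilde Z\|_2\le C\big(\|W\|_2+K\|Z\|_2+\sqrt t\,K\|R\|_2\big).$$
Lemmas \ref{small} and \ref{rel} now give $\mathcal N\le C\Theta_h$. Letting $h\to0$, we find $\mathcal N\le C\mathcal N\int_0^{t_0}K$. Hence $\mathcal N=0$. The flows coincide, and so do the densities and the velocities. $\blacksquare$

\section{Proof of Theorem \ref{inc}}

We follow the previous section with $K=Ct^{-\theta}$, where we may take $\theta\ge0$. The only new difficulty is that $v$ is not solenoidal.

For a vector field $V$, let $\mathcal QV$ be the image under the Bogovskii operator of the functional $\chi\mapsto-\int V\cdot\nabla\chi$. By \cite{GHH}, for $1<\ell<\infty$, the operator $\mathcal Q$ is bounded on $L^\ell(\Omega)$. It vanishes on fields orthogonal to all gradients. If $V\in W^{1,\ell}_0$, then $\mathcal QV\in W^{1,\ell}_0$ has the same divergence as $V$, and $\|\nabla\mathcal QV\|_\ell\le C\|\dv V\|_\ell$.

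Put $\phi=\mathcal Qv=\mathcal Q(v-\bar u)$. Since $|\dv v|\le CKR$ and $\|v-\bar u\|_2\le CK\|\tilde Z\|_2$,
\begin{equation}\label{phi}
\|\nabla\phi\|_2\le CK\|R\|_2,\qquad\|\nabla\phi\|_\ell\le C_\ell K,\qquad\|\phi\|_2\le CK\big(\|Z\|_2+\sqrt t\,\|R\|_2\big).
\end{equation}

To estimate $\partial_t\phi$, write
$$\partial_tv=(\partial_t\bar u)\circ\Psi^{-1}-(\partial_t\Psi\circ\Psi^{-1})\cdot\nabla v,\qquad\partial_t\Psi=\partial_t\tilde Z\circ\bar X^{-1}-(\nabla\Psi-I)\bar u .$$
We have $\|\partial_t\bar u\|_p\le CK$. The Piola transform of $\partial_t\bar u$ by $\Psi$ is orthogonal to gradients, and it differs from $(\partial_t\bar u)\circ\Psi^{-1}$ by at most $CR\,|\partial_t\bar u|\circ\Psi^{-1}$. Hence $\partial_t\phi=\phi_1+\phi_2$, with
$$\|\phi_1\|_2\le CK\big(\|W\|_2+\|R\|_2/\sqrt t\big),\qquad\|\phi_2\|_{2p/(p+2)}\le CK\|R\|_2 .$$

Now repeat the proof of Lemma \ref{rel} with the solenoidal test field $v-\phi$, and with $W'=W+\phi$ in place of $W$. The pressure enters only through $\|\bar{\mathbb T}\|_\infty\le CK$, because $\dv W'=0$. By (\ref{phi}) and Lemma \ref{small}, $\|\phi\|_2\le C(\Theta_h+\|R\|_2/\sqrt t)$. So the terms coming from $W'-W$ and from $\partial_t\phi$ are of the kinds already present in (\ref{gr}), up to $C\Theta_h^2$.

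The one remaining term is $\int\rho W'\cdot(u\cdot\nabla\phi)$. Write $u=W'+(v-\phi)$ and note that $\|v-\phi\|_p\le C$. This term is then at most
$$CK\|R\|_2\|\nabla W'\|_2+C_\ell K\|W'\|_2^{2-d/\ell}\|\nabla W'\|_2^{d/\ell}.$$
For large $\ell$, the function $K^{2\ell/(2\ell-d)}$ is integrable. Young's inequality and Gronwall's lemma give the conclusion of Lemma \ref{rel} for $W'$. By (\ref{phi}) and Lemma \ref{small}, we again have $\mathcal N\le C\Theta_h$, and therefore $\mathcal N=0$. $\blacksquare$

\end{document}
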